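\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{quoted}{Theorem [B3]}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\begin{center}
{\bf Ellipsoids of maximal volume in central and off-centre sections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} The largest $k$-dimensional sections through the centre of a regular simplex are those containing $k$ vertices, and no convex body in John position has a larger central section. This follows from a sharp form of Ball's bound for $k$-dimensional ellipsoids which takes into account the distance of the section from the centre. The bound is also improved for nearly symmetric bodies.

\section*{\S 0. Introduction.}

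A convex body $C\subset\R^n$ is in \emph{John position} if the Euclidean unit ball $B_2^n$ is the largest ellipsoid inside it. By John's theorem [J] and its converse [B3], a body containing $B_2^n$ is in this position exactly when there are unit vectors $(u_i)_1^m$ on its boundary and positive weights $(c_i)_1^m$ with
\[
\sum_i c_iu_i=0,\qquad \sum_i c_i\,u_i\otimes u_i=I_n. \tag{1}
\]
In that case $\sum c_i=n$, and $C$ lies in the polytope
\[
K=\{x:\ \ip{x}{u_i}\le 1 \text{ for all } i\}.
\]
Throughout, $1\le k\le n-1$ and $S$ is the regular simplex circumscribed about $B_2^n$. The inradius of a $k$-dimensional face of $S$, and its distance from the origin, are
\[
r(n,k)=\sqrt{\frac{n(n+1)}{k(k+1)}}\qquad\text{and}\qquad h(n,k)=\sqrt{\frac{n(n-k)}{k+1}}.
\]
In 1992, Ball showed that these faces are extremal.

\begin{quoted}
A $k$-dimensional ellipsoid inside a body in John position has volume at most that of a $k$-dimensional ball of radius $r(n,k)$.
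\end{quoted}

Among convex bodies of a given dimension, simplices maximise the ratio of the volume of the body to that of its largest ellipsoid [B2]. So the theorem also shows that no $k$-dimensional section of $C$ is larger than a $k$-dimensional face of $S$. It does not identify the largest sections passing through the centre, or near it.

The main result of this article does so. For $h\ge0$ put
\[
M=\frac{n(n+1)}{n+h^2},\qquad q(h)=\sqrt{\frac{M}{(k+1)\max\{1,\,M-k\}}}. \tag{2}
\]
Then $q(h)<1$ except at $h=h(n,k)$, where $M=k+1$. It will be shown that \emph{in an affine subspace at distance $h$ from the origin, Ball's bounds for the volumes of ellipsoids and of sections can both be multiplied by $q(h)$. This factor is best possible for every $n$, every $k$ and every $h\le h(n,k)$.} For central sections it is
\[
q(0)=\sqrt{\frac{n+1}{(k+1)(n+1-k)}}.
\]

Some cases of the bound for sections were known when $C=S$. Webb found the largest central sections for $k=n-1$ in [W], and for $k=1,2$ in his thesis (see [NT]). Hyperplanes near the centre were treated by Dirksen [D] and by Brazitikos and Pandis [BP]. For central sections of arbitrary dimension, Dirksen obtained the factor $q(0)$ under the assumption that the subspace passes sufficiently close to every vertex. Without this assumption he obtained the factor
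\[
(k+1)^{-\frac{n-k}{2(n+1)}}.
\]
Alonso-Guti\'errez and Brazitikos [AB] extended the latter estimate to all bodies in John position and also considered non-central sections. Further estimates, under conditions on the decomposition (1), appear in [ABC]. When $k$ is about $n/2$, the factor just displayed has order $n^{-1/4}$, whereas $q(0)$ has order $n^{-1/2}$. For $3\le k\le n-2$ the largest central sections seem not to have been known, even for $S$.

Section 1 computes the extremal examples. Section 2 contains the main step, an inequality for vectors in a cone, and Section 3 deduces the bounds stated above.

Brandenberg and Grundbacher [BG] refined Ball's theorem in a different direction. They showed that if $-C\subset sC$, the radius $r(n,k)$ may be replaced by $\min\{r(n,k),\sqrt{n(s+1)/(2k)}\}$, and that this is sharp precisely when $s\notin(1,1+2/n)$. Section 4 gives a better bound throughout the missing interval, which is sharp for all $k\le n-2$.

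\section*{\S 1. The simplex.}

\begin{proposition}
Let $F$ be the affine hull of $k$ vertices of $S$ and a point of the face spanned by the other vertices. If $F$ is at distance $h$ from the origin, then $S\cap F$ is a simplex whose volume is $q(h)$ times that of a $k$-dimensional face of $S$. Every $h\in[0,h(n,k)]$ occurs in this way.
\end{proposition}

\begin{proof}
Shrink $S$ by the factor $\sqrt{n(n+1)}$ and identify it with the convex hull of the standard basis of $\R^{n+1}$. Then $F$ is the affine hull of $e_1,\dots,e_k$ and a convex combination $x$ of the other basis vectors. These $k+1$ vectors have disjoint supports, so they are orthogonal and the section is their convex hull.

Let $\Delta$ be the distance of $F$ from $0\in\R^{n+1}$. Orthogonality gives $\Delta^{-2}=k+\|x\|^{-2}$, while Pythagoras' theorem gives
\[
\Delta^2=\frac1{n+1}+\frac{h^2}{n(n+1)}=\frac1M.
\]
Hence $M-k=\|x\|^{-2}$. As $x$ varies this takes exactly the values in $[1,n+1-k]$, so $h$ ranges over $[0,h(n,k)]$.

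The pyramid over the section with apex $0$ has height $\Delta$ and volume $\|x\|/(k+1)!$. The section therefore has volume
\[
\frac{\|x\|}{k!\,\Delta}=\frac1{k!}\sqrt{\frac M{M-k}}.
\]
Since a $k$-dimensional face has volume $\sqrt{k+1}/k!$, the ratio is $q(h)$.
\end{proof}

\section*{\S 2. Vectors in a cone.}

Let $L=\{(x_0,x)\in\R\times\R^k:\ \|x\|\le x_0\}$.

\begin{proposition}
Let $(z_i)_1^m$ be vectors of norm at most $1$ in $\R^{k+1}$ and $(d_i)_1^m$ positive numbers with $\sum d_i\,z_i\otimes z_i=I_{k+1}$. Put $p=\sum d_iz_i$. Suppose that $A$ is an invertible linear map on $\R^{k+1}$ with $Az_i\in L$ for all $i$ and $Ap=(k+1,0)$. Then
\[
D:=\frac{(k+1)^{k+1}}{k^k(\det A)^2}\ \ge\ \max\{1,\ \|p\|^2-k\}.
\]
If $D=\|p\|^2-k$, the $z_i$ of norm less than $1$ all lie on one line through the origin.
\end{proposition}

In the proof the $z_i$ are normalised, and the part of $p$ which is lost in doing so is treated as one more vector of the cone. Two lemmas are needed. The first is the determinant inequality behind the geometric Brascamp--Lieb inequality [B1], often called the Ball--Barthe inequality.

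\begin{lemma}
If $\sum\gamma_i\,x_i\otimes x_i$ is the identity on a Euclidean space, with $\gamma_i>0$, then for any positive numbers $g_i$,
\[
\det\Big(\sum_i\gamma_ig_i\,x_i\otimes x_i\Big)\ge\prod_i g_i^{\gamma_i\|x_i\|^2}.
\]
\end{lemma}

\begin{proof}
Take an orthonormal basis $(e_j)$ of eigenvectors of the operator on the left. Since $\sum_i\gamma_i\ip{x_i}{e_j}^2=1$, the AM--GM inequality shows that the $j$-th eigenvalue satisfies
\[
\sum_i\gamma_i\ip{x_i}{e_j}^2g_i\ge\prod_ig_i^{\gamma_i\ip{x_i}{e_j}^2}.
\]
Now multiply over $j$.
\end{proof}

\begin{lemma}
Let $0<\kappa\le\frac14$ and $\kappa^2\le\theta<1$, and put
\[
\phi(s)=(1-\theta s^2)\log\frac{(1+\kappa s)^2}{1-\theta s^2}-2\kappa s.
\]
Then $\phi(s)\ge s^2\phi(1)$ for $-1\le s\le1$.
\end{lemma}

\begin{proof}
Write $\phi(s)=\chi(s^2)-2s^2\psi(s)$, where
\[
\chi(x)=-(1-\theta x)\log(1-\theta x),\qquad
\psi(s)=\theta\log(1+\kappa s)+\kappa^2\int_0^1\frac{x\,dx}{1+\kappa sx}.
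\]
The function $\chi$ is concave on $[0,1]$ and vanishes at $0$, so $\chi(s^2)\ge s^2\chi(1)$. Also, on $[-1,1]$,
\[
\psi'(s)=\frac{\theta\kappa}{1+\kappa s}-\kappa^3\int_0^1\frac{x^2\,dx}{(1+\kappa sx)^2}
\ge\kappa^3\Big(\frac45-\frac{16}{27}\Big)>0,
\]
so $\psi(s)\le\psi(1)$.
\end{proof}

\begin{proof}[Proof of Proposition 2]
Discard any $z_i$ which are zero, and set
\[
v_i=\frac{z_i}{\|z_i\|},\qquad\gamma_i=d_i\|z_i\|^2,\qquad p_0=\sum_i\gamma_iv_i.
\]
Then $\sum\gamma_i\,v_i\otimes v_i=I_{k+1}$ and $\sum\gamma_i=k+1$. Consequently
\[
k+1-\|p_0\|^2=\sum_i\gamma_i\big(1-\ip{v_i}{p_0}\big)^2\ge0. \tag{3}
\]
Moreover,
\[
p-p_0=\sum_i\beta_iv_i,\qquad\text{where }\ \beta_i=d_i\|z_i\|(1-\|z_i\|)\ge0. \tag{4}
\]

Let $f(x)$ be the first coordinate of $Ax$. The linear functional $f$ is positive on the non-zero vectors of the convex cone $A^{-1}L$, and $f(p)=k+1$. For vectors $x_j\in A^{-1}L$ and numbers $b_j\ge0$,
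\[
\sum_jb_jf(x_j)^2=k+1\quad\text{implies}\quad\det\Big(\sum_jb_j\,x_j\otimes x_j\Big)\le D. \tag{5}
\]
Indeed, the positive semidefinite matrix $\sum b_j\,Ax_j\otimes Ax_j$ has first diagonal entry $k+1$, and its other $k$ diagonal entries sum to at most $k+1$. By Hadamard's inequality and AM--GM, its determinant is at most $(k+1)^{k+1}/k^k$.

Apply (5) to the $v_i$ with coefficients $\gamma_i/f(v_i)^2$. By Lemma 3, AM--GM and (4),
\[
D\ge\prod_if(v_i)^{-2\gamma_i}\ge\Big(\frac{k+1}{f(p_0)}\Big)^{2(k+1)}\ge1.
\]
If $p=p_0$, then $\|p\|^2-k\le1$ by (3), and applying $f$ to (4) shows that all the non-zero $z_i$ have norm $1$. The proposition follows in this case.

Assume now that $p=p_0+te$, with $t>0$ and $\|e\|=1$. By (4), $e\in A^{-1}L$. Choose
\[
\kappa=\frac t{(1+t)^2},\qquad\theta=\frac{t-\kappa}{1+t}.
\]
Then
\[
\frac{t-\kappa}{\theta}=\frac{1+\kappa}{1-\theta}=1+t \tag{6}
\]
and $\theta=(1+t)(2+t)\kappa^2$, so the hypotheses of Lemma 4 hold. Put
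\[
s_i=\ip{v_i}e,\qquad w_i=1-\theta s_i^2,\qquad\mu=\ip{p_0}e=\sum_i\gamma_is_i.
\]
Since $\sum\gamma_is_i^2=1$ and $\sum\gamma_is_iv_i=e$,
\[
\theta+\sum_i\gamma_iw_i=k+1 \tag{7}
\]
and
\[
p=(t-\kappa)e+\sum_i\gamma_i(1+\kappa s_i)v_i. \tag{8}
\]

Let $g_i=w_i/f(v_i)^2$ and $G=\sum\gamma_ig_i\,v_i\otimes v_i$, and let $G'$ be the compression of $G$ to $e^\perp$. Lemma 3, applied to the $v_i$ and then to their projections onto $e^\perp$, gives
\[
\det G\ge\prod_ig_i^{\gamma_i},\qquad\det G'\ge\prod_ig_i^{\gamma_i(1-s_i^2)}.
\]
By (7), the operator $G+\theta f(e)^{-2}e\otimes e$ is of the kind considered in (5). Expanding its determinant in an orthonormal basis containing $e$, and using AM--GM, one finds
\begin{align*}
D&\ge\det G+\theta\,\frac{\det G'}{f(e)^2}
\ \ge\ \Big(\frac{\det G}{1-\theta}\Big)^{1-\theta}\Big(\frac{\det G'}{f(e)^2}\Big)^{\theta}\\
&\ge(1-\theta)^{-(1-\theta)}f(e)^{-2\theta}\prod_i\Big(\frac{w_i}{f(v_i)^2}\Big)^{\gamma_iw_i}. \tag{9}
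\end{align*}
By (8) and AM--GM with the weights appearing in (7),
\[
\Big(\frac{(t-\kappa)f(e)}{\theta}\Big)^{\theta}\prod_i\Big(\frac{(1+\kappa s_i)f(v_i)}{w_i}\Big)^{\gamma_iw_i}
\le\Big(\frac{f(p)}{k+1}\Big)^{k+1}=1.
\]
Multiply the last expression in (9) by the square of the left side of this inequality. All the values of $f$ cancel, leaving
\[
\log D\ge-(1-\theta)\log(1-\theta)+2\theta\log\frac{t-\kappa}\theta+\sum_i\gamma_i\big(\phi(s_i)+2\kappa s_i\big).
\]
By Lemma 4 the sum is at least $\phi(1)+2\kappa\mu$. Hence, by (6),
\begin{align*}
\log D&\ge2(1-\theta)\log\frac{1+\kappa}{1-\theta}+2\theta\log\frac{t-\kappa}\theta+2\kappa(\mu-1)\\
&=2\log(1+t)+2\kappa(\mu-1).
\end{align*}
The inequality $\exp x\ge1+x$ and (3) now give
\[
D\ge(1+t)^2+2t(\mu-1)=1+\|p\|^2-\|p_0\|^2\ge\|p\|^2-k. \tag{10}
\]

If equality holds throughout (10), then $\mu=1$, and (3) shows that $\ip{v_i}{p_0}=1$ for all $i$. Taking the inner product of (4) with $p_0$ yields
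\[
\sum_i\beta_i=t\mu=t=\Big\|\sum_i\beta_iv_i\Big\|.
\]
This is equality in the triangle inequality, so $v_i=e$ whenever $\beta_i>0$. That proves the last assertion.
\end{proof}

\section*{\S 3. Bodies in John position.}

\begin{proposition}
Let $C\subset\R^n$ be in John position and let $F$ be a $k$-dimensional affine subspace at distance $h$ from the origin. The volume of any $k$-dimensional ellipsoid in $C\cap F$ is at most $q(h)$ times that of a $k$-dimensional ball of radius $r(n,k)$. For each $h\in[0,h(n,k)]$ this bound is attained with $C=S$.
\end{proposition}

The vectors $z_i$ below are obtained by lifting the $u_i$ to $\R^{n+1}$, as in [B2], and projecting them onto the subspace determined by $F$, as in [D] and [AB].

\begin{proof}
Take $(u_i)$ and $(c_i)$ as in (1). Write $F=a+V$, where $V$ is a linear subspace, $a\perp V$ and $\|a\|=h$. Identify $V$ with $\R^k$, let $P$ be the orthogonal projection onto $V$, and set
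\[
d_i=\frac{n+1}n\,c_i,\qquad
z_i=\sqrt{\frac n{n+1}}\,\Big(\frac{1-\ip{u_i}a}{\sqrt{n+h^2}},\ Pu_i\Big)\in\R\times\R^k.
\]
The Cauchy--Schwarz inequality for the vectors $(\sqrt n,a)$ and $(1/\sqrt n,\,Pu_i-u_i)$ reads
\[
\big(1-\ip{u_i}a\big)^2\le(n+h^2)\Big(\frac1n+1-\|Pu_i\|^2\Big),
\]
with equality exactly when $a=n(Pu_i-u_i)$. Thus
\[
\|z_i\|\le1,\quad\text{with equality if and only if }-nu_i\in F. \tag{11}
\]
From (1),
\[
\sum_ic_i\big(1-\ip{u_i}a\big)^2=n+h^2,\qquad\sum_ic_i\big(1-\ip{u_i}a\big)Pu_i=-Pa=0,
\]
and $\sum c_i\,Pu_i\otimes Pu_i$ is the identity on $V$. So $\sum d_i\,z_i\otimes z_i=I_{k+1}$. Likewise
\[
p=\sum_id_iz_i=(\sqrt M,0),
\]
with $M$ as in (2).

Let the ellipsoid be $a+y+TB_2^k$, where $y\in V$ and $T$ is a positive definite operator on $V$. Since it lies in $K$,
\[
\|TPu_i\|\le1-\ip{u_i}a-\ip{Pu_i}y\qquad\text{for all } i.
\]
This says that $Az_i\in L$, where
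\[
A(x_0,x)=\frac{k+1}{\sqrt{n(n+1)}}\Big(\sqrt{n+h^2}\;x_0-\ip xy,\ Tx\Big).
\]
Furthermore $Ap=(k+1,0)$, and
\[
(\det A)^2=\Big(\frac{(k+1)^2}{n(n+1)}\Big)^{k+1}(n+h^2)(\det T)^2.
\]
Proposition 2 therefore gives
\[
D=\frac M{k+1}\cdot\frac{r(n,k)^{2k}}{(\det T)^2}\ge\max\{1,\,M-k\},
\]
that is, $\det T\le q(h)\,r(n,k)^k$.

All $k$-dimensional simplices are affinely equivalent, so their largest ellipsoids occupy the same fraction of their volumes. The sections in Proposition 1 therefore contain ellipsoids attaining the bound.
\end{proof}

\begin{corollary}
With $C$ and $F$ as in Proposition 5, the $k$-dimensional volume of $C\cap F$ is at most $q(h)$ times that of a $k$-dimensional face of $S$. If $C=S$ and $h\le h(n,k)$, equality holds precisely for the subspaces in Proposition 1. In particular, the largest $k$-dimensional central sections of $S$ are exactly those containing $k$ vertices.
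\end{corollary}

\begin{proof}
It may be assumed that $C\cap F$ is $k$-dimensional. The estimate follows by applying Proposition 5 to its largest ellipsoid and using the volume ratio theorem of [B2] stated in the introduction. By Proposition 1, the subspaces described there give equality.

Conversely, suppose that equality holds with $C=S$ and $h\le h(n,k)$. The largest ellipsoid in $S\cap F$ then gives $D=M-k$ in the preceding proof. By Proposition 2, the $z_i$ of norm less than $1$ span at most a line. Since all the $z_i$ together span $\R^{k+1}$, at least $k$ of them have norm $1$. The vertices of $S$ are the points $-nu_i$, so by (11), $F$ contains $k$ vertices.

Being $k$-dimensional, $S\cap F$ contains a point outside the convex hull of these $k$ vertices. Write it as $\lambda x+(1-\lambda)x'$, with $x'$ in that convex hull, $x$ in the face spanned by the other vertices, and $\lambda>0$. Then $x\in F$, as required.

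Finally, a subspace containing the origin and $k$ vertices also contains the centroid of the other vertices. This gives the last assertion.
\end{proof}

\section*{\S 4. Nearly symmetric bodies.}

Let $1\le s\le1+2/n$, and put $\sigma=(s-1)/2$ and $\delta=n\sigma\in[0,1]$. In this range the radius given by [BG] is $\sqrt{(n+\delta)/k}$. The next result replaces $\delta$ by $\delta^2$.

\begin{proposition}
Let $C$ be in John position with $-C\subset sC$. A $k$-dimensional ellipsoid in $C$ has volume at most that of a $k$-dimensional ball of radius
\[
r=\sqrt{\frac{n+\delta^2}k}.
\]
If $k\le n-2$, some such body contains a $k$-dimensional ball of radius $r$.
\end{proposition}

\begin{proof}
Write the ellipsoid as $\mathcal E=y+TB_2^n$, with $T$ positive semidefinite of rank $k$. By AM--GM it suffices to show that
\[
\operatorname{tr}T^2=\sum_ic_i\|Tu_i\|^2\le n+\delta^2.
\]
Put $d=\|y\|$ and $t_i=\ip{u_i}y$, so that $\sum c_it_i=0$ and $\sum c_it_i^2=d^2$. Since $\mathcal E\subset K$ and $-\mathcal E\subset sK$,
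\[
\|Tu_i\|\le\min\{1-t_i,\ s+t_i\}. \tag{12}
\]
As in [B3] and [BG] respectively, it follows that
\[
\operatorname{tr}T^2\le\sum_ic_i(1-t_i)^2=n+d^2,\qquad
\operatorname{tr}T^2\le\sum_ic_i(1-t_i)(s+t_i)=n+2\delta-d^2.
\]
The first estimate suffices if $d\le\delta$, and the second if $d\ge1$. For $\delta<d<1$, use
\[
\|Tu_i\|^2\le(1-t_i)^2+(\delta+d)(1-t_i/d)(t_i+\sigma). \tag{13}
\]
To check this, note that $0\le(\delta+d)(1-t_i/d)\le4$. If $t_i\ge-\sigma$, the right side is at least $(1-t_i)^2$. If $t_i<-\sigma$, it is at least
\[
(1-t_i)^2+4(1+\sigma)(t_i+\sigma)=(s+t_i)^2.
\]
So (13) follows from (12). Summing it with the weights $c_i$ gives
\[
\operatorname{tr}T^2\le n+d^2+(\delta+d)(\delta-d)=n+\delta^2.
\]

For the example, let $k\le n-2$ and take an orthonormal basis $e_0,\dots,e_{n-1}$ of $\R^n$. Choose $\alpha\in[0,\pi/2)$ with $r\sin\alpha=1-\delta$. Let $P$ be the orthogonal projection onto the span of $e_0\sin\alpha+e_1\cos\alpha$ and the $e_j$ with $2\le j\le k$. Put $\rho=\sqrt{1-n^{-2}}$. If $\xi=\sum_{j\ge1}\xi_je_j$ is a unit vector, so is $u=\rho\xi-e_0/n$, and
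\[
\|Pu\|^2=\Big(\rho\xi_1\cos\alpha-\frac{\sin\alpha}n\Big)^2+\rho^2\sum_{j=2}^k\xi_j^2. \tag{14}
\]
A random unit vector $\xi$, taking finitely many values, will be chosen to make (14) constant.

If $k\ge2$, put $\beta=\sin(2\alpha)/\sqrt{n+1}$. With $\varepsilon$ a symmetric random sign, set
\[
\xi_1=\frac{\varepsilon}{\sqrt{n-1}},\qquad
\xi_2^2=\frac{1+\varepsilon\beta}{n-1},\qquad
\xi_{n-1}^2=\frac{1-\varepsilon\beta}{n-1},
\]
and $\xi_j^2=1/(n-1)$ for the other $j$. The terms involving $\varepsilon$ in (14) cancel.

If $k=1$, put $\beta=2\tan\alpha/(n\rho)$. Since $\sin^2\alpha\le1/n$ and $n\ge3$,
\[
0\le\beta\le\frac2{(n-1)\sqrt{n+1}}\le\frac{n-2}{n-1}.
\]
So the equation $x^2-\beta x=1/(n-1)$ has two roots of opposite signs in $[-1,1]$, and they give the same value in (14). Let $\xi_1$ take these two values with mean zero, and set $\xi_j^2=(1-\xi_1^2)/(n-2)$ for $j\ge2$.

In both cases give $\xi_2,\dots,\xi_{n-1}$ symmetric signs, independent of one another and of $\xi_1$. Then $\xi$ has mean zero and covariance $I_{n-1}/(n-1)$. Hence (1) is satisfied by $e_0$, with weight $n/(n+1)$, together with the values of $u$, weighted by $n^2/(n+1)$ times their probabilities. Computing the trace of $r^2P$ from (1) gives
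\[
n+\delta^2=\frac n{n+1}(1-\delta)^2+\frac{n^2}{n+1}\,r^2\|Pu\|^2,
\]
so $r\|Pu\|=1+\sigma$.

Take $y=\delta e_0$ and $T=rP$. Since $\|Te_0\|=1-\delta$ and $\ip uy=-\sigma$, all these contact points satisfy (12). Thus, if $K$ is the polytope they define, the ball $y+TB_2^n$ lies in $C=K\cap(-sK)$. This body contains $B_2^n$ and has the contact points on its boundary, so it is in John position. Also $-C=(-K)\cap sK\subset sC$.
\end{proof}

\noindent{\bf Remarks.} The function $q$ increases on $[0,h(n,k)]$ and decreases afterwards. So for every $h\ge0$, Proposition 5 and Corollary 6 give the exact maxima over subspaces at distance \emph{at most} $h$ from the origin. The maxima at a prescribed distance greater than $h(n,k)$ are not determined here. For distant hyperplane sections of the simplex, see [K].

Proposition 7 is not claimed to be sharp for $k=n-1$. In the plane, the best bound for every $s$ was found in [BG].

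\end{document}
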